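# Spanning forests in log-diameter time: a linear-work algorithm and a deterministic algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu and Yang recently computed a rooted spanning forest on an ARBITRARY CRCW PRAM in $O(\log d+\log\log n)$ time, where $d$ is the maximum component diameter. Their algorithm uses superlinear work and memory, and on sparse graphs its failure bound is $1/\mathrm{polylog}\,n$. We give an algorithm with time $O(\log d+\log\log_{m/n}n)$ and optimal $O(m+n)$ work and memory. It succeeds with high probability, and its forest has depth $d^{1+\varepsilon}\,\mathrm{polylog}\,n$. We also give a deterministic algorithm with $O(m+n)$ processors and time $O(\log d+(\log\log n)^2)$, which answers a question of Farhadi, Liu and Shi. To our knowledge, both results are new even for connected components.

## 1. Results

Let $G$ be an undirected graph with $n$ vertices, $m=n^{O(1)}$ edges and maximum component diameter $d\ge1$. Put

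$$\Lambda=\log_2\Bigl(2+\frac{\log n}{\log(2+m/n)}\Bigr).$$

This is the usual $\log\log_{m/n}n$. It is always $O(\log\log n)$, and it is $O(1)$ when $m\ge n^{1+\Omega(1)}$.

The best previous CRCW PRAM bounds are listed below. Here $\gamma$ is the smallest spectral gap of a component. "Good probability" means failure probability $1/\mathrm{poly}((m+n)\log n/n)$.

| Source | Output | Time | Work | Guarantee |
|---|---|---|---|---|
| [CV91] | components | $O(\log n)$ | $O((m+n)\alpha(m,n))$ | deterministic |
| [Gaz91, HZ01] | components, forest | $O(\log n)$ | $O(m+n)$ | high probability |
| [LTZ20] | components | $O(\log d+\Lambda)$ | $(m+n)\times$ time | good probability |
| [LTZ20] | forest | $O(\Lambda\log(2d))$ | $(m+n)\times$ time | good probability |
| [FLS24] | components | $O(\log\frac1\gamma+\log\log n)$ | $O(m+n)$ | high probability |
| [LLY26] | rooted forest of depth $(d\log n)^{O(1)}$ | $O(\log d+\log\log n)$ | $(m+n)\times$ time | good probability |

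We prove two theorems. Neither algorithm needs to know $d$.

**Theorem 1.** Fix $\varepsilon>0$. A randomized ARBITRARY CRCW PRAM algorithm computes the components of $G$ and a rooted spanning forest in $O(\log d+\Lambda)$ time, with $O(m+n)$ work and $O(m+n)$ memory. The forest has depth at most $d^{1+\varepsilon}2^{O(\Lambda)}\le d^{1+\varepsilon}(\log n)^{O(1)}$. The failure probability is $n^{-\omega(1)}$. The constants depend on $\varepsilon$.

Theorem 1 strengthens the main theorem of [LLY26] in work, memory, failure probability and the dependence of the depth on $d$. It also improves the time on dense graphs.

It subsumes the main theorem of [FLS24], because $d=O(\gamma^{-1}\log n)$. For example, on two expanders joined by one edge, the earlier linear-work bounds give time $O(\log n)$, and ours gives $O(\log\log n)$.

**Theorem 2.** A deterministic ARBITRARY CRCW PRAM algorithm with $O(m+n)$ processors and polynomial shared memory computes the components of $G$ and a rooted spanning forest in $O(\log d+\Lambda\log\log n)$ time. The forest has depth $d^{O(1)}(\log n)^{O(\Lambda)}$.

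Farhadi, Liu and Shi [FLS24, §1.2] asked for deterministic sublogarithmic-time connectivity with $O(m+n)$ processors. Theorem 2 gives this whenever $d=n^{o(1)}$. It matches the randomized time of [LLY26] when $\log d=\Omega((\log\log n)^2)$ or $m\ge n^{1+\Omega(1)}$.

We do not remove the additive $\log\log n$ on sparse graphs, and Theorem 2 is not work-optimal.

**Method and credit.**

- *The core algorithm* (§3) uses the levels and doubly exponential budgets of [ASSWZ18, BDELM19, LTZ20]. We organize it into epochs of adjustable radius $r$, each of which shrinks a path potential by a factor $r/8$. A large constant $r$ gives the depth bound. Taking $r\approx\log n$ makes leader selection rare enough to be done deterministically. Original edges are recovered by the witness method of [LLY26], with true lengths in place of ranks, as in path-reporting hopsets [EM21].
- *Vertex reduction* (§4) follows the dense/sparse separation of [Gaz91, FLS24]. We give a full proof because we also need shallow trees that can be rerooted in linear work.
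- *Edge reduction* (§5) removes the obstacle identified in [FLS24], that edge sampling can destroy a small diameter. We build the cluster-merging spanner of [BDGMN21] from samples only and repair it in one pass over the edges. The repair is in the spirit of [KKT95].
- *The deterministic algorithm* (§6) finds neighbours using an explicit lossless expander.

## 2. Conventions and tools

Words have $O(\log n)$ bits. Arithmetic, including division, and bitwise operations take unit time. Write conflicts are resolved by an adversary who sees everything except future random bits. In Theorem 2, memory is initially zero.

Every step runs over whole arrays, and empty cells count as work. Hence an algorithm with time $x$ and work $y$ runs in $O(x+y/P)$ time on $P$ processors.

Let $N$ be the least power of two with $N\ge m+n$, and $\lambda$ the least power of two with $\lambda\ge\log_2N$. We assume $N$ is large. Write $[k]=\{0,\dots,k-1\}$. "Whp" means with failure probability $N^{-\omega(1)}$; we take union bounds over polynomially many such events without comment.

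Graphs may have loops and parallel edges, and are stored in arrays that may have empty cells. The input has $N$ edge cells. We write $|H|$ for the total length of the arrays of $H$. A vertex is *isolated* if it has no non-loop edge. A graph with $\mu$ edge cells can be *renamed* to have $2\mu$ vertex cells in $O(1)$ time and $O(\mu)$ work: each vertex with an edge takes the name of one of its edge ends, chosen by a concurrent write.

A *$k$-sample* of an array picks one uniformly random cell from each block of $k$ consecutive cells, independently. The number of picked cells in a fixed set of $D$ cells is a sum of independent indicators with mean $D/k$. It is zero with probability at most $e^{-D/k}$.

We use two known compaction results for an array of length $M$ and a given bound $k\le M$.

- **(C1)** [GZ95] Deterministically, in $O(\log\log M)$ time and $O(M)$ work, one can move the marked items into $O(k)$ cells or report failure. Failure does not occur if at most $k$ items are marked.
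- **(C2)** [BH95] At most $k$ marked items can be moved into $O(k)$ cells in $O(\log^*M)$ time and $O(M)$ work and memory, with failure probability $2^{-M^{\Omega(1)}}$.

### Collecting small sets

Fix a threshold $b\ge\lambda$ and a set $X\subseteq[N]$.

- A *table* is an array of $b^3$ cells that holds exactly the elements of $X$, each in a position computable from it in $O(1)$ time.
- An *overflow list* is an array of at most $b^6$ cells that holds only elements of $X$, at least $b$ of them distinct.

To *collect* $X$ is to produce one of these two objects, and to produce a table if $|X|\le b$.

**Lemma 3 (Pack).** If $X$ is given in $M$ cells, repetitions allowed, it can be collected deterministically in $O(1)$ time and $O(Mb^3+b^6)$ work.

*Proof.* For every $1\le p\le b^3$, write each $x$ to cell $x\bmod p$ of row $p$. Read back to detect collisions between distinct values. If some row has no collision, output it as the table. Otherwise output all rows.

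As in [FKS84], any set of at most $b$ elements has distinct residues modulo some $p\le b^3$. Indeed, the product of its differences is at most
$$N^{b^2/2}<2^{b^3-1}\le\mathrm{lcm}(1,\dots,b^3),$$
so some $p$ divides none of the differences. Thus if every row has a collision, then $|X|>b$ and some row holds $b$ distinct values. ∎

In the problem **Gather**, we are given an array of (owner, key) pairs. Each owner has a threshold $b$ and $b^{O(1)}$ processors, and must collect its set of keys.

**Lemma 4.** Whp, Gather takes $O(1)$ time with $\lambda$ processors per pair.

*Proof.* Proceed as in Lemma 3, but give each owner $\lambda$ rows that use independent universal hash functions into $[b^3]$. A fixed set of at most $b$ keys has a collision in a given row with probability at most $1/b\le1/\lambda$. So it is collision-free in some row except with probability $\lambda^{-\lambda}$. ∎

The next lemma combines random rotation with compaction in the style of [Rag93].

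**Lemma 5.** Suppose $O(N/\lambda^8)$ cells of an array of length $N$ are marked. Whp, their contents can be moved into $O(N/\lambda^5)$ cells in $O(1)$ time and $O(N)$ work.

*Proof.* View the array as a matrix with $\lambda^8$ rows, and rotate each row by an independent uniform amount. The number of marks in a column is a sum of independent indicators with mean $O(1)$, so whp it is at most $\lambda$.

Row numbers have eight digits in base $\lambda$. In each column, for $j=1,\dots,8$, we build a table of the $j$-digit prefixes of the marked rows. Each marked cell writes its prefix into an array of $\lambda^4$ cells, indexed by its position in the previous table and its $j$th digit. We apply Pack to this array with $b=\lambda$. The last table gives the marked cells distinct positions in $[\lambda^3]$. The work is $O(\lambda^8)$ per column. ∎

### Levels

Let $A$ be a large absolute integer constant. Let $n_0$ be the smaller of $N/\lambda^A$ and the least power of two that is at least $n$. For $\ell\ge0$, let $g_\ell$ be the largest power of two with $n_\ell g_\ell^A\le N$, and put

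$$b_\ell=g_\ell^6,\qquad n_{\ell+1}=n_\ell/g_\ell .$$

Stop at the first index $L$ with $n_L<b_L$.

We have $g_\ell\ge\lambda$ and $N/n_{\ell+1}\ge(N/n_\ell)^{1+1/(2A)}$. Also $N/n_0\ge\max\{\lambda,(m+n)/(2n)\}$. Therefore $L=O(\Lambda)$, and the parameters are computed in $O(\Lambda)$ time.

Level $\ell$ has $n_\ell$ *slots*. Each slot gets $g_\ell^{A-10}$ processors, which is at most $N/\lambda^9$ processors over all levels. Every requirement of the form $b_\ell^{O(1)}$ or $\lambda^{O(1)}$ processors per slot below has an exponent independent of $A$. We fix $A$ so that all of them are met.

## 3. The core algorithm

Let $H$ have vertex set $[n_0]$, $\mu$ edge cells and maximum component diameter $D$. Fix $r=2^T$ with $64\le r\le\lambda$.

We maintain a *current graph* on a set $U\subseteq V(H)$ and a surjection $\pi:V(H)\to U$. Each $v\in U$ has a level $\ell(v)$ and its own slot at that level. Initially the current graph is $H$, the map $\pi$ is the identity, and $v$ has slot $v$ at level 0.

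Let $B(v,k)$ be the ball of radius $k$ about $v$ in the subgraph of the current graph induced by the vertices of level $\ell(v)$. Vertex $v$ always uses the threshold $b_{\ell(v)}$.

### 3.1 One epoch

Repeat the following epoch until all current edges are loops.

1. Use Gather to collect $B(v,1)$ for every $v\in U$. If $v$ has a neighbour of higher level or receives an overflow list, it *closes* and becomes its own *anchor*. All other vertices are *open*.
2. For $j=1,\dots,T$, do (a) and (b). Then do (a) once more.
   - **(a)** Simultaneously, every open vertex whose table contains a closed vertex closes and takes the anchor of one such vertex.
   - **(b)** Every open $v$ applies Pack to the union of the tables of the vertices in its table. Those vertices were open before (a), so this union is $B(v,2^j)$. If $v$ receives an overflow list, it closes and becomes its own anchor.
3. Every anchor chooses a *target*. An anchor with a neighbour of higher level chooses one such neighbour. Every other anchor has an overflow list. The procedure **Promote** chooses its target from that list, or chooses the anchor itself, and moves this target up one level.
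4. For closed $v$, let $h(v)$ be the target of its anchor. For open $v$, let $h(v)=\min B(v,r)$, and add an edge from $v$ to each vertex of $B(v,r)$. Then replace every edge $uv$ by $h(u)h(v)$, replace $U$ by $h(U)$, and replace $\pi$ by $h\circ\pi$.

There are no overflow lists at level $L$, since $n_L<b_L$. So levels never exceed $L$.

Promote must give distinct targets distinct new slots. We show below that there are at most $\lambda$ epochs. Split the slots of level $\ell+1$ into $\lambda$ parts of size $n_\ell/(\lambda g_\ell)$, and let each epoch use its own part.

*Randomized Promote.* Take a fresh $(\lambda g_\ell)$-sample of the slots of level $\ell$. It misses a given overflow list with probability at most $e^{-b_\ell/(\lambda g_\ell)}\le e^{-\lambda^4}$. Each anchor chooses a sampled member of its list. A target from block $k$ takes slot $k$ of the current part. This takes $O(1)$ time.

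Apart from Gather and Promote, an epoch takes $O(T)$ time; the minimum of a table is found by comparing all pairs. Each epoch appends at most $N/\lambda^9$ edge cells.

### 3.2 The number of epochs

By induction, $h$ and $\pi$ map each component of $H$ into itself, and no current edge joins different components of $H$. We allow consecutive vertices of a walk to be equal. Then $h$ maps walks to walks, so distances never increase.

Give $v$ the weight $w(v)=r^{L-\ell(v)}\ge1$. The weight of a walk is the sum over its vertices, with multiplicity. After an epoch, the weight of $h(v)$ is at most the old weight $w(v)$. If $v$ is closed, it is at most $w(v)/r$.

**Lemma 6.** Let $P$ be a walk from $u$ to $v$ with more than $r$ vertices. After the epoch there is a walk from $h(u)$ to $h(v)$ of weight at most $8w(P)/r$.

*Proof.* Split $P$ into maximal runs of vertices of equal level. Consider a run of $s$ vertices, each of weight $w$. Traverse it from its first vertex to its last as follows. From a closed vertex, advance one position. From an open vertex, use an added edge to advance $r$ positions, or to the last vertex if that is nearer.

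Join these traversals by the edges of $P$ between runs, and apply $h$. This gives a walk from $h(u)$ to $h(v)$.

The images of the closed vertices of the run weigh at most $sw/r$. At most $s/r+2$ open vertices are visited. So the run contributes at most $2sw/r$, plus an extra $2w$ if it contains an open vertex $x$. We bound the extra term in two cases.

- If $s>r$, then $2w\le2sw/r$.
- If $s\le r$, the run lies in $B(x,r)$. Since $x$ survived the last execution of (a), no vertex of the run has a neighbour of higher level. The run is not all of $P$, so a vertex $y$ next to it on $P$ has lower level. Then $2w\le2w(y)/r$.

Each position of $P$ is next to at most two runs other than its own. The total weight is therefore at most $(2+2+4)w(P)/r$. ∎

**Lemma 7.** The number of epochs is at most
$$t^*=\log_{r/8}(D+1)+3L+2\le\lambda .$$
At the end, $\pi$ maps each component of $H$ to one of its own vertices.

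*Proof.* Two vertices of one component are initially joined by a walk of weight at most $(D+1)r^L$. By Lemma 6, after $\lceil\log_{r/8}((D+1)r^L)\rceil$ epochs their images are at distance less than $r$. From then on, every current component has diameter less than $r$.

Consider such a component during a later epoch, and let $\ell$ be its minimum level. If all its vertices of level $\ell$ close, the minimum level rises.

Otherwise some $v$ of level $\ell$ stays open. If the component had a vertex of higher level, a shortest path from $v$ to the nearest one would put in $B(v,r)$ a vertex that closed in step 1. So all vertices have level $\ell$, and every ball of radius $r$ is the whole component. Since $v$ survived the last execution of (a), all vertices were open before it, and hence also after it. Thus $h$ maps the whole component to its minimum vertex.

So $L+1$ further epochs suffice. The stated bound follows from $\log_{r/8}r\le2$, $D<N$ and $L=O(\log\lambda)$. Finally, the image of a component of $H$ is always connected, so it is a single vertex once all edges are loops. ∎

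### 3.3 Recovering the forest

A *link* is a constant-size record that represents a nonempty walk in $H$. It is either an edge of $H$, of stage 0, or the concatenation of two links of earlier stages. It stores its ends, its stage and its length $|e|$. A pointer to a link carries a direction bit, and a null pointer represents an empty walk.

We attach a link to every current edge and to every entry of a table or overflow list. We also attach one to every anchor, target, $h$ and $\pi$ pointer. The processor that creates such an object forms its link from at most three existing links. A concurrent write writes a pointer to a record holding both the value and its link. An epoch uses $O(T)$ stages.

Suppose the links of the current edges have length at most $W$ when an epoch starts. Then the new links have the following lengths.

- Entries of a collected ball of radius $2^j$: at most $2^jW$.
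- From a vertex to its anchor: at most $(1+2+4+\dots+r)W<2rW$.
- From $v$ to $h(v)$: at most $3rW$.
- New current edges: at most $(3r+r+3r)W=7rW$.

So at the end, the link from $v$ to $\pi(v)$ has length at most $(7r)^{t^*}=N^{O(1)}$. Call the final vertices of $U$ *roots*.

We now remove the stages from last to first. Each root $z$ has $\phi(z)=0$. Each other vertex $v$ of $H$ has an integer $\phi(v)$ and a link $e(v)$ from $v$ to some vertex $p(v)$, such that

$$\phi(v)\ge|e(v)|+\phi(p(v)).\tag{1}$$

Initially $e(v)$ is the link to $\pi(v)$ and $\phi(v)=|e(v)|$. To remove stage $j$, do the following.

1. Every $v$ whose link has stage $j$ splits it into $e_1$, from $v$ to some $u$, and $e_2$, from $u$ to $p(v)$. It offers $e_2$ to $u$ with value $|e_2|+\phi(p(v))$, and takes $e_1$ as its link.
2. Every $u$ whose smallest offer has value less than $\phi(u)$ adopts that link and that value.

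Values never increase. So (1) holds afterwards for a vertex that adopts an offer or keeps its old link. For a vertex $v$ left with $e_1$, the new value of $u$ is at most $|e_2|+\phi(p(v))\le\phi(v)-|e_1|$, so (1) holds again. Roots adopt nothing. All links in use now have stage less than $j$.

At the end every $e(v)$ is an edge of $H$, and $\phi$ strictly decreases along it. Each component has exactly one root. So these edges form a rooted spanning forest of depth at most $(7r)^{t^*}$.

It remains to find the smallest offers in $O(1)$ time, which we do as in [LLY26]. Write all values with the same number $O(\lambda)$ of bits. An offer to $u$ is not smallest exactly when changing one of its 1-bits to 0, and discarding the later bits, gives a prefix of another offer to $u$. So it suffices to have a dictionary of the $O(n_0\lambda)$ pairs (recipient, prefix).

With polynomial memory, use direct addressing. Otherwise use $\lambda$ independent universal hash tables, each with $\Theta(\lambda)$ cells per pair, and let each query read all the tables in parallel. Whp every distinct pair is alone in its cell in some table. This takes $O(n_0\lambda^3)$ processors and cells.

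We have proved the following.

**Proposition 8.** The core algorithm finds the components of $H$ and a rooted spanning forest of depth at most $(7r)^{t^*}$. It calls Gather and Promote at most $t^*$ times each. Its other steps take $O(Tt^*)$ time on $O(\mu+N/\lambda^8)$ processors, and they are deterministic if polynomial memory is available.

## 4. Reducing the number of vertices in linear work

A *contraction* of $H$ is a forest $F\subseteq E(H)$. Its trees, including single vertices, are *clusters*, and $H/F$ is the quotient graph. Taking a quotient does not increase component diameters. The *width* of $F$ is the largest number of vertices on a path in $F$.

The contraction has *cost* $(x,y)$ if time $x$ and work $y$ suffice for two tasks:

- finding $F$ and labelling every vertex by its cluster;
- later, given any one root in each cluster, orienting $F$ toward these roots.

**Lemma 9.** Let $F$ be a contraction of $H$, and $F'$ a contraction of a subgraph $H'$ of $H/F$. Then $F\cup F'$ is a contraction of $H$. Its width is at most the product of the two widths. Its cost is the sum of the two costs plus $(O(1),O(|H|))$.

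*Proof.* The width bound is immediate, and labels are composed. To orient, root each cluster of $F'$ at the $F$-cluster containing the given root, and orient $F'$. Root each $F$-cluster at its own end of its parent edge, or at the given root if it has no parent edge. Then orient $F$. ∎

For a chain of contractions of graphs $H_0,H_1,\dots$, we apply Lemma 9 from last to first. The extra work is then $O(\sum_i|H_i|)$.

**Lemma 10 (mating).** Suppose $H$ has at most $\nu$ non-isolated vertices, where $\nu\ge\sqrt N$. There is a contraction of width at most 5 and cost $(O(1),O(|H|))$ that whp groups them into at most $5\nu/6$ clusters.

*Proof.* Each non-isolated $v$ picks an edge to a neighbour $f(v)\ne v$, and then tosses a coin. It hooks along this edge if nobody picked $v$, or if $v$ has tails and $f(v)$ has heads. The hooks form trees of height at most two, and rerooting such a tree reverses at most two edges.

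Let $k$ be the number of non-isolated vertices; we may assume $k\ge5\nu/6$. Suppose $k'$ vertices are picked, and pair each with one vertex that picked it. Each pair shows (tails, heads) with probability $1/4$, and each coin affects at most two pairs. By McDiarmid's inequality, whp the number of hooks is at least
$$\max\{k-k',\ k'/4-k/40\}\ge k/6. \qquad ∎$$

**Lemma 11 (sieve).** Let $|H|=O(N)$ and $R=O(\log\log N)$. Suppose $H$ has at most $\nu$ non-isolated vertices, where $\nu\ge N^{3/4}$. Whp we can find a contraction of width at most $5^R$, and mark at most $(5/6)^R\nu$ clusters as *live*, so that at most $12\nu$ edges are *residual*. Here a residual edge is a non-loop edge of the quotient with an end that is not live. The cost can be made either

$$\text{(i) }\bigl(O(R^2),\,O(|H|)\bigr)\qquad\text{or}\qquad\text{(ii) }\bigl(O(R),\,O(|H|+R|V(H)|)\bigr).$$

*Proof.* Initially every non-isolated vertex is a live cluster. In round $i=0,\dots,R-1$, put $k_i=2^{\lfloor i/8\rfloor}$ and take a fresh $k_i$-sample $S_i$ of the edge array. Consider the sampled edges that join two distinct live clusters. Live clusters with no such edge *die*. Apply Lemma 10 to the graph formed by these edges; the resulting clusters are live. Whp at most $(5/6)^i\nu$ clusters are live after $i$ rounds.

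*Residual edges.* Condition on the execution before round $i$. For a live cluster $C$, let $D_C$ be the number of edges of $H$ from $C$ to other live clusters. Then $C$ dies with probability at most $e^{-D_C/k_i}$. So whp no cluster with $D_C>k_i\lambda^2$ dies.

Let $Y_i$ be the sum of $D_C$ over the dying clusters with $D_C\le k_i\lambda^2$. Since $De^{-D/k}\le k$, we have $\mathbb E Y_i\le(5/6)^i\nu k_i$. Changing one sampled cell changes $Y_i$ by at most $4k_i\lambda^2=\lambda^{O(1)}$. There are $O(N)$ sampled cells, so McDiarmid's inequality gives $Y_i\le\mathbb EY_i+N^{2/3}$ whp.

Every residual edge is counted in the first round in which one of its ends dies. So their number is at most
$$\nu\sum_{i\ge0}(5/6)^i2^{i/8}+RN^{2/3}\le12\nu .$$

*Cost.* Name each cluster by one of its vertices. When a cluster hooks, its name stores a pointer to the new name. Names of live clusters are stamped with the round number, so dying takes no work. Once the sampled edges know the clusters of their ends, their processors carry out the round in $O(1)$ time.

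For (i), they find these clusters by following at most $i$ pointers. The total work is $O(\sum_i(i+1)|S_i|)=O(|H|)$. For (ii), we update the labels of all vertices of $H$ in every round.

After the last round, let $H_i$ have the edges of $S_i,\dots,S_{R-1}$, with ends replaced by their clusters before round $i$ and renamed. Then $|H_i|=O(|H|/k_i)$. Moreover, $H_{i+1}$ is a subgraph of the quotient of $H_i$ by the hooks of round $i$, and is built from it in $O(1)$ time. Lemma 9 now gives labelling and orientation in $O(R)$ time and $O(|H|)$ work. ∎

**Proposition 12.** Whp, $G$ has a contraction of width $\lambda^{O(1)}$ and cost $(O(\log\log N),O(N))$ whose non-isolated clusters receive distinct names in $[N/\lambda^A]$.

*Proof.* Choose a power of two $R=O(\log\log N)$ with $(5/6)^R\le\lambda^{-A-1}$. Choose $R'=O(\log R)$ with $(5/6)^{R'}\le1/R$. Let $\eta>0$ be a small constant.

*First stage.* Put $G_0=G$. For $j=0,\dots,\log_2R-1$, the graph $G_j$ has $N/2^j$ edge cells, and we do the following.

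1. Mate a constant number of times, so that at most $\eta N/2^j$ non-isolated vertices remain.
2. Apply Lemma 11(i) with $R'$ rounds.
3. Use (C2) to move the at most $12\eta N/2^j$ residual edges into $N/2^{j+1}$ cells. After renaming, they form $G_{j+1}$.

By Lemma 9, this gives a contraction of $G$ of width $2^{O(\log^2R)}\le\lambda$. Its time is $O(\log^3R+\log R\log^*N)=O(\log\log N)$, and its work is $O(N)$.

A non-loop edge of the quotient either belongs to the last graph, which has $N/R$ edge cells, or was dropped because both its ends were live. So the number of non-isolated clusters is at most
$$2N/R+\sum_j\eta N/(2^jR)=O(N/R).$$

*Second stage.* Use (C2) to place these clusters in $O(N/R)$ vertex cells. Apply Lemma 11(ii) with $R$ rounds to the quotient, with all its edges. Move the residual edges into $O(N/R)$ cells by (C2), and mate the graph they form $R$ times. This stage takes $O(R)$ time and $O(N)$ work, and has width at most $5^{2R}$.

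A cluster that is still non-isolated either contains a live cluster of this sieve or is non-isolated in the mated residual graph. There are $O((5/6)^RN)=O(N/\lambda^{A+1})$ such clusters. A final use of (C2) names them. ∎

## 5. Reducing the number of edges, and proof of Theorem 1

**Proposition 13.** Let $H$ have vertex set $[n_0]$ and $N$ edge cells. Whp, in $O(L+1)$ time and $O(N)$ work, we can find a spanning subgraph with $O(N/\lambda^5)$ edge cells in which the ends of every edge of $H$ are at distance less than $2\cdot3^L$.

*Proof.* Put $\kappa=\lambda^8$. At level $\ell$ we have disjoint live clusters in distinct slots of $[n_\ell]$. At level 0 they are the single vertices.

For $\ell=0,\dots,L-1$, take a fresh $g_\ell$-sample of the slots and call the live clusters in them *leaders*. Also take a fresh $\kappa$-sample of the edges. Every live non-leader with a sampled edge to a leader joins a leader along one such *join edge*. The other non-leaders die at level $\ell$. The leader from block $k$, together with the clusters that joined it, takes slot $k$ at level $\ell+1$. All clusters that reach level $L$ die there.

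Each vertex records the level at which its cluster dies, and its slot at every level up to that one. A level takes $O(1)$ time and $O(n_0+N/\kappa)$ work. The join edges span each cluster of level $\ell$ by a tree of width at most $3^\ell$.

*Whp, a cluster that dies at level $\ell$ is adjacent in $H$ to fewer than $g_\ell^{11}$ other live clusters of level $\ell$.* For $\ell=L$ this follows from $n_L<g_L^6$. For $\ell<L$, condition on the earlier levels and take a cluster with at least $g_\ell^{11}$ such neighbours. By a Chernoff bound, whp at least $g_\ell^{10}/2$ of them are leaders. The edge sample misses all edges to these leaders with probability at most $e^{-g_\ell^{10}/(2\kappa)}\le e^{-\lambda^2/2}$. So whp the cluster does not die.

Give each edge of $H$ a *type* $(\ell,C,C')$. Here $\ell$ is the first level at which the cluster $C$ of one of its ends dies, and $C'$ is the level-$\ell$ cluster of its other end. Ties are broken in favour of the first end, and $C=C'$ is allowed. An edge finds its type with $O(1)$ lookups. Each pair $(\ell,C)$ has at most $g_\ell^{11}$ types. For $A\ge30$, the number of types is therefore at most
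$$\sum_\ell n_\ell g_\ell^{11}\le N/\lambda^{18}.$$

Take one more $\kappa$-sample of the edges. Apply Lemma 4 to it, with owners $(\ell,C)$, keys $C'$ and thresholds $g_\ell^{11}$. Whp every owner obtains a table. Each edge of $H$ can now test in $O(1)$ work whether its type occurs in this sample.

Keep the join edges, the edges of the last sample, and all edges whose type does not occur in that sample. Whp every type with at least $\kappa\lambda^2$ edges occurs. So the number of kept edges is at most
$$n_0+N/\kappa+\kappa\lambda^2\cdot N/\lambda^{18}=O(N/\lambda^8).$$
Lemma 5 moves them into $O(N/\lambda^5)$ cells.

Every type has a kept edge. Hence the ends of an edge of type $(\ell,C,C')$ are joined by a tree path in $C$, a kept edge, and a tree path in $C'$. This walk has length at most $2(3^\ell-1)+1$. ∎

**Proof of Theorem 1.** If $n\le N/\lambda^A$, let $H$ be $G$ padded to $n_0$ vertices. Otherwise $m/n<\lambda^A$, so $\Lambda=\Theta(\log\log n)$. In that case apply Proposition 12, and let $H$ be the quotient on the non-isolated clusters, padded to $n_0$ vertices. In both cases the time is $O(\Lambda)$, the work is $O(N)$, and the width is $2^{O(\Lambda)}$.

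Proposition 13 gives a subgraph with the same components as $H$, with $O(N/\lambda^5)$ edge cells, and with maximum component diameter $D<2\cdot3^Ld$.

Choose a constant power of two $r\ge64$ with $\log(7r)/\log(r/8)\le1+\varepsilon$. Run the core algorithm on this subgraph, using Lemma 4, randomized Promote and the hashed dictionary. It takes $O(t^*)=O(\log d+\Lambda)$ time on $O(N/\lambda^4)$ processors. Since $t^*\le\lambda$, its work is $O(N)$. Its forest has depth at most
$$(7r)^{t^*}\le(D+1)^{1+\varepsilon}(7r)^{3L+2}\le d^{1+\varepsilon}2^{O(\Lambda)}.$$

Finally, root each cluster of the contraction at its own end of its parent edge, or at any vertex if it has no parent edge. Orient the clusters. This gives a rooted spanning forest of $G$, and it multiplies the number of vertices on a root path by at most the width. Component labels come from $\pi$ and the cluster labels.

The length of every array used is bounded by the work charged for it, so the memory is $O(N)$. ∎

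## 6. The deterministic algorithm

We need deterministic versions of Promote, Gather and mating.

**Lemma 14.** Promote can be done deterministically in $O(\log\log N)$ time on $O(N)$ processors.

*Proof.* Treat all levels $\ell<L$ in parallel, and write $g=g_\ell$ and $b=g^6$. A *seed* is a triple $(p,\alpha,\beta)$, where $p$ is a prime in $(b^4,2b^4]$ and $\alpha,\beta\in[p]$. The primes are found by parallel trial division. The seed *selects* vertex $x$ if
$$(\alpha x+\beta)\bmod p<b^4/g^3 .$$

For the analysis, choose $p$ uniformly and then $\alpha,\beta$ uniformly. For each $p$, a vertex is selected with probability between $1/(2g^3)$ and $1/g^3$.

Fix $b$ distinct members of an overflow list. The product of their differences is at most $2^{b^3}$, so it has $O(b^3/\log b)$ prime factors in the range. This is an $O(1/b)$ fraction of the $\Omega(b^4/\log b)$ primes there. For any other prime, the $b$ selection events are pairwise independent. By Chebyshev's inequality, none of them occurs with probability at most $2g^3/b=2/g^3$.

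Mark the selected vertices of level $\ell$, and the anchors whose lists contain no selected vertex. The expected number of marks is $O(n_\ell/g^3)$, so some seed achieves this bound.

There are $b^{O(1)}$ seeds. Try all of them in parallel, run (C1) with this bound for each, and choose a seed for which it succeeds. The marked vertices get distinct positions in a range of size $O(n_\ell/g^3)\le n_\ell/(\lambda g)$, which serve as new slots. Each anchor takes a selected member of its list as its target, or itself if there is none. ∎

Gather is harder, because an owner can have very many keys and each pair has only one processor. We use two published results.

- **Chain sorting** [BDHPRS91]. Given $M$ distinct integers of size $M^{O(1)}$, a deterministic ARBITRARY CRCW PRAM links them in sorted order in $O(\log\log M)$ time, using $M$ processors and polynomial memory.
- **Expanders** [KT22]. Let $q$ be prime and $15\le s+1\le\lambda\le q$. For $f\in\mathbb F_q[X]$ of degree less than $\lambda$ and $y\in\mathbb F_q$, put
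$$\Gamma(f,y)=\bigl(y,f(y),f'(y),\dots,f^{(s)}(y)\bigr)\in\mathbb F_q^{s+2}.$$
Every set $S$ of $K$ such polynomials satisfies
$$|\Gamma(S\times\mathbb F_q)|\ge K\Bigl(q-\tfrac{\lambda(s+2)}2(qK)^{1/(s+2)}\Bigr).$$

**Lemma 15.** The call to Gather in an epoch can be done deterministically in $O(\log\log N)$ time on $O(N)$ processors.

*Proof.* Put $Q=2\lambda^4$ and fix a prime $q\in(\lambda^4,Q]$. For a level with threshold $b$, put
$$K=4b^3,\qquad s+2=\max\{16,\lceil\log_\lambda(qK)\rceil\}.$$
Then $s+2\le\lambda$, $(qK)^{1/(s+2)}\le\lambda$ and $q^{s+2}=b^{O(1)}$.

Identify a key with the polynomial whose coefficients are its bits. Any $K$ keys have at least $K(q-\lambda^3)\ge Kq/2$ images under $\Gamma$. We precompute $\Gamma(x,y)$ for all levels, vertices $x$ and points $y$. Balanced trees of additions and multiplications do this in $O(\log\lambda)$ time with $\lambda^{O(1)}$ processors per vertex.

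*Step 1: choose spaced keys.* Remove duplicate pairs by direct addressing, and chain-sort the rest. Each owner now has a linked list $x_1<\dots<x_k$ of its keys, with one processor per key.

For $i<k$, let $\delta_i\in[\lambda]$ be the highest bit in which $x_i$ and $x_{i+1}$ differ; it is found by binary search. Call $i$ a *peak* if $\delta_i\ge\delta_j$ whenever $|j-i|\le Q$. Pointer doubling finds the peaks in $O(\log Q)$ time.

Between two equal values of $\delta$ there is a larger one, because in an increasing sequence a bit cannot change from 0 to 1 twice while all higher bits stay fixed. So peaks are more than $Q$ apart. From a non-peak we can move at most $Q$ positions and increase $\delta$. So every index is within $Q\lambda$ of a peak, and there are at least $(k-1)/(2Q\lambda+1)$ peaks.

*Step 2: handle owners with many keys.* Give each owner an empty array indexed by $\mathbb F_q^{s+2}$. For each peak $i$ and each $y\in[q]$ with $i+y\le k$, the processor of $x_{i+y}$ writes $x_i$ to cell $\Gamma(x_i,y)$. It learns $x_i$ and $y$ by pointer doubling. Every peak except possibly the last gets all $q$ writes.

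Apply Pack to this array. If it returns an overflow list, that is the owner's output.

Suppose an owner has more than $K$ peaks. Then at least $Kq/2$ cells are occupied, and each key occupies at most $q$ of them. So the array holds at least $K/2=2b^3$ distinct keys, whichever writes succeed, and Pack cannot return a table. Therefore every owner still without an output has $k=O(KQ\lambda)\le b^9$ keys.

*Step 3: handle the remaining owners.* For each level $\ell$, use (C1) to move the pairs of the remaining owners into $O(n_\ell b_\ell^9)$ cells. There are $O(\log\log N)$ levels, and each compaction takes $O(N)$ work. Together they take $O(\log\log N)$ time on $O(N)$ processors.

Each remaining pair can now be given $b_\ell^3$ processors. Pack does not need its input cells to be contiguous, so we apply it to all keys of each remaining owner. ∎

**Proof of Theorem 2.** If $n>N/\lambda^A$, first repeat the following deterministic mating.

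1. Each non-isolated $v$ picks an edge to a neighbour $f(v)\ne v$.
2. Colour the vertices with $O(1)$ colours so that $v$ and $f(v)$ always differ. Deterministic coin tossing does this in $O(\log^*N)$ time [CV86].
3. For each colour in turn, every unmatched $v$ of that colour proposes to $f(v)$ if $f(v)$ is unmatched. Each recipient accepts one proposal. The two become matched, and the proposer hooks to the recipient.
4. Every $v$ that is still unmatched hooks to $f(v)$, which is matched.

The resulting trees have height at most two and at least two vertices each. So $O(\log\lambda)$ matings, followed by (C1), place the non-isolated clusters in $[n_0]$. By Lemma 9 the contraction has width $\lambda^{O(1)}$ and takes $O(\log\log N\log^*N)$ time. This is $O(\Lambda\log\log n)$, because $\Lambda=\Theta(\log\log n)$ in this case.

Run the core algorithm on the resulting graph with $r=\lambda$, using Lemmas 14 and 15 and direct addressing. By Proposition 8, it uses $O(N)$ processors and time
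$$O(t^*\log\lambda)=O\Bigl(\Bigl(\frac{\log(d+1)}{\log\lambda}+\Lambda\Bigr)\log\lambda\Bigr)=O(\log d+\Lambda\log\log n).$$
Its forest has depth at most $(7\lambda)^{t^*}=d^{O(1)}\lambda^{O(\Lambda)}$. Lift it through the contraction as in the proof of Theorem 1. ∎

## 7. Bridges and blocks

Let $d'$ be the bi-diameter: the maximum, over pairs of vertices on a common simple cycle, of the length of a shortest such cycle. Put $d'=1$ if $G$ has no cycle.

Given a rooted spanning forest of depth $h$, [LLY26, §§3–4] finds all bridges deterministically in $O(1+\log h)$ time on $O(m+n)$ processors. Within the same bounds, it reduces the biconnected blocks to the components of a graph with $n$ vertices, $m$ edges and component diameter at most $6hd'$. Using Theorem 1 or Theorem 2 for the forest and for these components gives the following.

**Corollary 16.** With $O(m+n)$ processors, all bridges can be found in $O(\log d+\Lambda)$ time whp, and in $O(\log d+\Lambda\log\log n)$ time deterministically. The biconnected blocks can be found within the same bounds plus $O(\log d')$.
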